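\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\bt}{\mathbf t}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Ob}{\mathrm{Ob}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Milnor classes without an ambient space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Parusi\'nski--Pragacz formula for the Milnor class of a hypersurface to all local complete intersections and, more generally, to schemes, Deligne--Mumford stacks and compact complex spaces with a perfect obstruction theory. No embedding, global equations or derived structure are assumed. In particular, we compute the difference between the virtual and the topological Euler characteristic. The proof uses characteristic cycles and torus localization. A second approach, by resolution of singularities, computes the difference between the Fulton class and the Chern--Schwartz--MacPherson class of an arbitrary subscheme of a nonsingular variety. We also give a relative formula, and show that in higher codimension the Whitney strata of the variety itself do not suffice.
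\end{abstract}
\maketitle

\section*{Introduction and statement of the main result}

Let $Z$ and the homology theory $H_*$ be as in one of the following cases.
\begin{itemize}
\item[(A)] $Z$ is a separated scheme of finite type over $\C$, and $H_*$ is the Chow group.
\item[(B)] $Z$ is a separated Deligne--Mumford stack of finite type over $\C$, and $H_*$ is the rational Chow group.
\item[(C)] $Z$ is a compact complex space, and $H_*$ is integral (Borel--Moore) homology in even degrees.
\end{itemize}
We write $\{\ \}_i$ for the component of complex dimension $i$ of a class.

Let $\E\to\mathbb L_Z$ be a \emph{perfect obstruction theory} of rank $d$, see [B-F]. Thus $\E$ is locally a complex of vector bundles in degrees $-1,0$, and the map to the cotangent complex is bijective on $h^0$ and surjective on $h^{-1}$. It determines the \emph{obstruction sheaf} $\Ob=h^1(\E^\vee)$ and the virtual class $[Z]^\vir$, whose construction is recalled in Section 3. Denoting by $c_*$ the Chern--Schwartz--MacPherson class, we define the \emph{Milnor class} by
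\begin{equation}\label{def}
\M(Z)=(-1)^d\bigl(c(\E^\vee)\cap[Z]^\vir-c_*(Z)\bigr).
\end{equation}

\begin{example}\label{ex}
(a) If $Z$ is a local complete intersection of pure dimension $d$, take $\E=\mathbb L_Z$. Then $[Z]^\vir=[Z]$, the sheaf $\Ob=\mathcal Ext^1(\Omega_Z,\OO_Z)$ is supported on the singular locus, and \eqref{def} is the usual Milnor class.

(b) If $Z$ is the zero scheme of any section $f$ of a bundle $E$ of rank $r$ on a manifold $X$ of dimension $n$, take $\E^\vee=[\,df:TX|_Z\to E|_Z\,]$. Then $d=n-r$, and $[Z]^\vir$ is the localized top Chern class of $E$.
\end{example}

Consider the space
\[
\pi:\Sigma=\Proj\Sym\Ob\longrightarrow Z,\qquad L=\OO_\Sigma(1).
\]
Locally $Z$ is always as in Example \ref{ex}(b), with $f=(f_1,\dots,f_r)$. A point of $\Sigma$ is then a pair $(z,[\eta])$, where $z\in Z$, $0\ne\eta\in\C^r$ and $\sum\eta_j\,df_j(z)=0$. Let $\chi(z,\eta)$ be the Euler characteristic of the Milnor fibre at $(z,\eta)$ of the function
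\[
\tilde f(x,\eta)=\eta_1f_1(x)+\dots+\eta_rf_r(x)
\]
on $X\times\C^r$; this fibre is empty if $f=0$. Put
\[
\mu(z,[\eta])=(-1)^d\bigl(\chi(z,\eta)-1\bigr).
\]
This is a well defined constructible function on $\Sigma$. It is in fact the Behrend function of $\Sigma$, see Section 2. Choose a stratification $\mathcal S$ of $\Sigma$ such that $\mu$ has a constant value $\mu_S$ on each stratum $S$. We have $\mu=\sum\alpha(S)\one_{\overline S}$, where the integers $\alpha(S)$ are given recursively by
\[
\alpha(S)=\mu_S-\sum_{S'\ne S,\ S\subset\overline{S'}}\alpha(S').
\]

\begin{theorem}\label{main}
In each of the cases \textup{(A), (B), (C)}, the following equality holds in $H_*(Z)$:
\begin{equation}\label{maineq}
\M(Z)=\sum_{S\in\mathcal S}\alpha(S)\,\pi_*\bigl(c(L)^{-1}\cap c_*(\overline S)\bigr).
\end{equation}
\end{theorem}

For a hypersurface in a compact manifold, $\Sigma$ is the singular subscheme, $L$ is the restriction of $\OO(Z)$, and \eqref{maineq} is Theorem 0.2 of Parusi\'nski and Pragacz [P-P]. For compact $Z$ in case (A) or (C), taking degrees gives
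\[
\chi^\vir(Z)-\chi(Z)=(-1)^d\sum_{S\in\mathcal S}\alpha(S)\int_{\overline S}c(L)^{-1}\cap c_*(\overline S),
\]
where $\chi^\vir$ is the virtual Euler characteristic of [F-G]. Jiang and Thomas [J-T] showed that five natural signed Euler characteristics of a projective quasi-smooth derived scheme reduce to $(-1)^d\chi^\vir$ and $(-1)^d\chi$. The last formula compares these two.

The earlier extensions of [P-P] known to us use an ambient space. Sch\"urmann [Sch] gave a formula for regular embeddings in terms of Verdier specialization. For zero schemes as in Example \ref{ex}(b), the use of the hypersurface $\tilde f=0$ was proposed by Callejas-Bedregal, Morgado and Seade [C-M-S]. For such $Z$, the image of \eqref{maineq} in $H_*(X)$ is due to Aluffi [A2], in terms of Segre classes, and to Callejas-Bedregal, Caraballo, Morgado and Seade [C-C-M-S, \S2], in terms of Milnor fibres. Very recently Aluffi [A3, \S5] obtained formulas in the Chow group of $Z$ itself; they amount to \eqref{maineq} for zero schemes in nonsingular algebraic varieties. These arguments work on $\PP(E^\vee)$ over $X$. In Theorem \ref{main} neither $X$ nor $E$ need exist.

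For a subscheme $Z\subset X$ which is not a local complete intersection, one may also ask for the difference between $c_*(Z)$ and the \emph{Fulton class} $c^F(Z)=c(TX|_Z)\cap s(Z,X)$, where $s(Z,X)$ is the Segre class. The same local data compute it. For $j\ge0$ put
\[
\M_j=\sum_{S\in\mathcal S}\alpha(S)\,\pi_*\bigl(c(L)^{-j-1}\cap c_*(\overline S)\bigr).
\]

\begin{theorem}\label{fulton}
Let $Z$ be as in Example \textup{\ref{ex}(b)}, where $X$ is a nonsingular variety or a compact connected complex manifold. Then
\[
(-1)^d\bigl(c^F(Z)-c_*(Z)\bigr)=\M_0+c(TX|_Z-E|_Z)\cap\sum_{j\ge1}(-1)^j\{\M_j\}_{d+j}.
\]
\end{theorem}

Every closed subscheme of a nonsingular variety is a zero scheme [F, B.8], so in the algebraic case there is no restriction on $Z\subset X$.

To prove Theorem \ref{main} we work, as in [J-T], on the cone $N=\Spec\Sym\Ob$. It is locally the critical scheme of $\tilde f$, and by [P-P] its normal cone is a characteristic cycle. We intersect this cycle equivariantly with the zero section in two ways. An equivariant form of Behrend's argument [B] gives the classes $c_*$, and a double deformation in the manner of Kim, Kresch and Pantev [K-K-P] gives $c(\E^\vee)\cap[Z]^\vir$. The main point is that the local rational equivalences between the two answers glue. This does not require a global obstruction theory on $N$, for which [J-T] assume a derived structure.

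Theorem \ref{fulton} is proved independently in Section 5. In Section 6 we deduce from Theorem \ref{main} a formula for all morphisms of schemes with a perfect obstruction theory and all constructible functions. In Section 7 we show that the strata of $\Sigma$ cannot be replaced by Whitney strata of $Z$, even for an intersection of two quadrics.

\section{Chern--Schwartz--MacPherson classes of cones}

For an irreducible $V$, let $\widetilde V$ be its Nash blow-up and $T_V$ the Nash tangent bundle. The Chern--Mather class $c_M(V)$ is the push-forward of $c(T_V)\cap[\widetilde V]$. The Euler obstructions $Eu_V$ form a basis of the constructible functions, and $c_*$ is defined by $c_*(Eu_V)=c_M(V)$; see [McP], [Kw] for complex spaces, and [B, \S1] for stacks. We have
\begin{equation}\label{funct}
c_*(g_*\varphi)=g_*c_*(\varphi),\qquad c_*(g^*\varphi)=c(T_g)\cap g^*c_*(\varphi)
\end{equation}
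for a representable $g$ which is proper, respectively smooth. The second formula holds because Nash blow-ups and Euler obstructions commute with smooth pull-back.

We recall why MacPherson's proof of the first formula needs no global embedding and applies to stacks. By resolution we may take $g:Y\to Y'$ with $Y$ nonsingular of dimension $m$, and $\varphi=\one_Y$. The limit $\sum m_i[G_i]$ of the graphs of $\lambda\,dg$, $\lambda\to\infty$, is formed in the Grassmannian of rank $m$ quotients of $\Omega_Y\oplus g^*\Omega_{Y'}$. Let $V_i$ be the image of $G_i$ in $Y'$. On a modification of $G_i$, the dual $\xi$ of the universal quotient contains $T_{V_i}$. It follows that $g_*c_*(Y)=\sum m_ip_i\,c_M(V_i)$, where $p_i$ is the degree of the top Chern class of $\xi/T_{V_i}$ on a general fibre over $V_i$. The inclusion $T_{V_i}\subset\xi$ and the equality $g_*\one_Y=\sum m_ip_iEu_{V_i}$, proved in [McP], are both local on $Y'$.

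Let $\T=\C^*$, let $\bt$ be its standard character, and put $t=c_1(\bt)$. For a $\T$-space $B$, the groups $H^\T_*(B)$ are defined by means of the bundles $(B\times(\C^{m+1}\smallsetminus0))/\T$ over $\PP^m$, $m\gg0$. For invariant $V$, define $c^\T_*(Eu_V)$ using the equivariant Chern class of $T_V$. On the above bundles $c^\T_*$ differs from $c_*$ by the factor $c(T\PP^m)$, so \eqref{funct} holds equivariantly (cf.\ [O]). We denote equivariant top Chern classes by $e^\T$.

Let $q:N=\Spec\Sym\Ob\to Z$, with zero section $\iota$, and let $\T$ act by scalar multiplication on the fibres. Put $h=c_1(L)$. For a constructible function $\varphi$ on $\Sigma$, let $\widetilde\varphi$ be its pull-back to $N\smallsetminus Z$, extended by zero to $N$.

\begin{lemma}\label{cone}
\textup{(i)} The map $\iota_*:H_*(Z)[t,t^{-1}]\to H^\T_*(N)[t^{-1}]$ is bijective.

\textup{(ii)} In the latter group, for every $i$,
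\[
\{c^\T_*(\widetilde\varphi)\}_{i+1}=\iota_*\pi_*\bigl((t-h)^{-1}\cap\{c_*(\varphi)\}_i\bigr).
\]
\end{lemma}

\begin{proof}
(i) On $H^\T_*(N\smallsetminus Z)\cong H_{*-1}(\Sigma)$ the class $t$ acts as $h$, which is nilpotent. This gives surjectivity. On $\overline N=\Proj\Sym(\Ob\oplus\OO)=N\sqcup\Sigma$, the class $\ell=c_1^\T(\OO(1))$ restricts to $0$ on $Z$ and to $h-t$ on $\Sigma$. If $\iota_*\kappa=0$, the image of $\kappa$ in $H_*^\T(\overline N)$ comes from $\Sigma$, so it is killed by $(\ell+t)^m$ for $m\gg0$. Pushing forward to $Z$ gives $t^m\kappa=0$.

(ii) Let $\operatorname{pr}:L^\vee\to\Sigma$ be the projection, $k$ the zero section, and $g:L^\vee\to N$ the natural proper map. Then $\widetilde\varphi=g_*(\operatorname{pr}^*\varphi-k_*\varphi)$. In equivariant homology we have $k_*=(t-h)\operatorname{pr}^*$. Hence by \eqref{funct}
\[
c^\T_*(\operatorname{pr}^*\varphi-k_*\varphi)=\bigl((1+t-h)-(t-h)\bigr)\cap\operatorname{pr}^*c_*(\varphi)=k_*\bigl((t-h)^{-1}\cap c_*(\varphi)\bigr).
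\]
Apply $g_*$ and use $gk=\iota\pi$.
\end{proof}

\section{Characteristic cycle of the obstruction cone (local case)}

A \emph{chart} consists of a connected nonsingular $X$ of dimension $n$, functions $f=(f_1,\dots,f_r)$ generating an ideal $I$, and an identification of their zero scheme with an open part of $Z$ (\'etale in case (B)), under which $\E$ is identified with $[\OO_Z^r\to\Omega_X|_Z]$ compatibly with the maps to $[I/I^2\to\Omega_X|_Z]$. Thus $n-r=d$.

Charts exist around every point $z$. Indeed, take $X$ of minimal dimension at $z$ and represent $\E$ by a minimal complex of free modules. Its map to $[I/I^2\to\Omega_X|_Z]$ is bijective in degree $0$ and surjective in degree $-1$, and it suffices to lift the images of a basis to $I$. To \emph{stabilize} a chart is to replace it by $(X\times\C,(f,x_0))$, where $x_0$ is the coordinate of $\C$.

\begin{lemma}\label{charts}
After stabilizing two charts $(X,f)$, $(X',f')$ at $z$ sufficiently often, one can identify the analytic germs of $X$ and $X'$, by a map which is the identity on $Z$, so that $f'=Af$. Here $A$ is an invertible holomorphic matrix which induces the identity of $\Ob$.
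\end{lemma}

\begin{proof}
Stabilize until $\dim X=\dim X'$. Two embeddings of a germ in manifolds of equal dimension are isomorphic, so we may assume $X=X'$. On stalks, the identity of $\E$ is represented by a chain map from the complex of $f'$ to that of $f$. It commutes with the maps to $[I/I^2\to\Omega_X|_Z]$ up to a homotopy $\Omega_X|_Z\to I/I^2$. Lift this homotopy to $\OO_Z^r$ and correct the chain map by it. The chain map is now the identity in degree $0$. Being a homotopy equivalence, it is invertible in degree $-1$. Lifting its matrix to $X$ we get $f'\equiv Af \pmod{I^2}$. Adding to $A$ a suitable matrix with entries in $I$ gives $f'=Af$.
\end{proof}

In a chart, $N\subset X\times\C^r$ has equations $f=0$, $\eta\,df=0$, where $\eta$ is a row vector. So $N$ is the critical scheme of $\tilde f$, and its normal cone $C_N$ lies in $T^\vee(X\times\C^r)$. Define a function on $N$ by
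\[
\nu(z,\eta)=(-1)^{n+r}\bigl(1-\chi(z,\eta)\bigr).
\]
The substitution $\eta'=\eta A^{-1}$ transforms $\tilde f'$ into $\tilde f$. A stabilization adds $\eta_0x_0$ to $\tilde f$, which does not change $\chi$ by the Thom--Sebastiani theorem. Hence $\nu$ is globally defined. It is $\T$-invariant because $\tilde f$ is linear in $\eta$, so $\mu$ is well defined too. Write
\[
\nu=\sum_W(-1)^{\dim W}n_W\,Eu_W,
\]
where the $W\subset N$ are irreducible and $\T$-invariant.

\begin{proposition}\label{cc}
\textup{(i)} In every chart, $[C_N]=\sum n_W[T_W^\vee(X\times\C^r)]$, where $T_W^\vee(X\times\C^r)$ is the conormal space of $W$.

\textup{(ii)} $\nu=(-1)^d\one_Z-\widetilde\mu$.
\end{proposition}

\begin{proof}
Both assertions are clear in a chart with $f=0$. Otherwise, (i) is [P-P, Theorem 2.3(iii) and Corollary 2.4] applied to $\tilde f$: the characteristic cycle of $\nu$ is the cycle of the normal cone of the Jacobian ideal.

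Off the zero section, (ii) holds by definition. At $(z,0)$ the rotations $\eta\mapsto e^{i\theta}\eta$ show that the monodromy of $\tilde f$ is the identity. By A'Campo's theorem [AC], the Lefschetz number of the monodromy at a critical point is zero. Thus $\chi(z,0)=0$.
\end{proof}

By (i), $\nu$ is the Behrend function of $N$, and therefore $\mu$ is that of $\Sigma$; see [B, \S1.2], and [A1] for hypersurfaces. The value of $\nu$ on $Z$ was found by Maulik, see [J-T, \S5].

Let $F$ be the bundle $T^\vee X\oplus\C^r$ over $X\times\C^r$, with fibre coordinates $(p,v)$. Let $(a,b)$ be coordinates on $\C^2$, and set
\[
\Gamma=\operatorname{Closure}\Bigl\{(x,\eta,p,v,a,b)\ \Big|\ ab\ne0,\ \ p=\frac{\eta\,df(x)}b,\ \ v=\frac{f(x)}{ab}\Bigr\}\subset F\times\C^2 .
\]
The locus $b=0$ of $\Gamma$ lies over $N$. We let $\T$ act with weight one on $\eta$ and $p$, and trivially on $x,v,a,b$. This action preserves $\Gamma$, and so do the homotheties $(p,v,b)\mapsto(\lambda p,\lambda v,b/\lambda)$.

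Over $a\ne0$, the space $\Gamma$ is the product of $\C^*$ with the deformation of $X\times\C^r$ to $C_N$. Over $b\ne0$, it is the product of $\C^r\times\C^*$ with the deformation of $X$ to the normal cone $C_Z\subset Z\times\C^r$. Consequently the closures of the divisor of $b$ on $\{a\ne0\}$, and of the divisor of $a$ on $\{b\ne0\}$, are
\begin{align}
D_b&=\operatorname{Closure}\{b=0,\ a\ne0,\ p+av\,d\eta\in C_N\},\label{Db}\\
D_a&=\operatorname{Closure}\{a=0,\ b\ne0,\ v\in C_Z,\ p=\eta\,df/b\},\label{Da}
\end{align}
taken with the multiplicities of $[C_N]$ and $[C_Z]$ respectively. Define two conical cycles on $F|_N$ by
\[
\Lambda_0=\dv(a|_{D_b}),\qquad\Lambda_1=\dv(b|_{D_a}).
\]

These cycles are rationally equivalent in a canonical way (cf.\ Kresch [K]). For a prime divisor $D$ on the normalization of $\Gamma$, let $m$ and $k$ be the orders of $a$ and $b$ along $D$, and let $\partial_D=((-1)^{mk}a^k/b^m)|_D$ be the tame symbol. The reciprocity law for tame symbols says that $\sum_D\dv(\partial_D)=0$. Push this equality forward to $\Gamma$. The terms with $m=0$ give $\Lambda_0$, and those with $k=0$ give $-\Lambda_1$. The remaining $D$ are finite over irreducible cones in $\Gamma\cap\{a=b=0\}\subset F|_N$. Let $\rho$ be the collection of these cones, each equipped with the product of the norms of the corresponding $\partial_D$. These functions are homogeneous and $\T$-invariant, and
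\begin{equation}\label{rel}
\Lambda_1-\Lambda_0=\dv\rho .
\end{equation}

\section{Characteristic cycle of the obstruction cone (global case)}

We use cycles in a coherent sheaf, as in Chang and Li [C-L], and include the few facts needed. Let $\F$ be a coherent sheaf on $B$. A \emph{presentation} is a surjection from a vector bundle $F$ onto $\F$ over an open part of $B$. A \emph{cycle in $\F$} is a family of conical cycles $\gamma_F$ on the total spaces of all presentations, compatible with restriction and with pull-back by surjections of presentations. A \emph{relation in $\F$} is defined in the same way, using collections of irreducible cones equipped with nonzero homogeneous meromorphic functions (rational ones in cases (A), (B)). Its divisor is a cycle in $\F$.

If $K\to F$ is a map of bundles with image $\ker(F\to\F)$, then comparing the two natural maps $F\oplus K\to F$ shows that $\gamma_F$ is invariant under translation by $K$. Conversely, an invariant cycle on one presentation $F$ determines a cycle on any other presentation $F'$ over the same open set. Namely, choose locally a map $F'\to F$ over $\F$, pull back by the surjection $F'\oplus K\to F$, and descend to $F'$. By invariance the result is independent of the choices. The same holds for relations.

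Consider a \emph{triple} $(g,Q,\gamma')$, where $g:B'\to B$ is proper and representable, $Q$ is a locally free quotient of $g^*\F$, and $\gamma'$ is a conical cycle on $Q$. It \emph{induces} a cycle in $\F$: pull $\gamma'$ back to $g^*F$ and push forward to $F$.

\begin{lemma}\label{gysin}
Every cycle in $\F$ is a sum of induced cycles. There is an additive map $0^!$ from cycles in $\F$ to $H_*(B)$ which sends the cycle induced by $(g,Q,\gamma')$ to $g_*0_Q^!\gamma'$, where $0_Q^!$ is intersection with the zero section. It vanishes on divisors of relations. The same holds equivariantly, for invariant cycles and for relations with invariant functions.
\end{lemma}

\begin{proof}
Write $\gamma=\sum\gamma_V$, where $V\subset B$ is irreducible and the components of $\gamma_V$ project onto the local branches of $V$. Let $g_V:\widehat V\to V$ be the canonical modification on which $Q_V=g_V^*\F/\text{torsion}$ is locally free. The proper transform of $\gamma_V$ in $g_V^*F$ is invariant under $\ker(g_V^*F\to Q_V)$, since this is true over a dense open set. So it descends to a cycle $\widehat\gamma_V$ on $Q_V$, which induces $\gamma_V$. Put $0^!\gamma=\sum g_{V*}0^!_{Q_V}\widehat\gamma_V$.

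Suppose that $\gamma$ is induced by $(g,Q,\gamma')$. We may assume that $\gamma'$ is prime and projects onto $B'$, and that $B'$ is reduced. Let $V=g(B')$. After a modification of $B'$ we have $g=g_Vg'$. The kernel of $g^*\F\to g'^*Q_V$ is torsion, so $Q$ is a quotient of $g'^*Q_V$. Pull $\gamma'$ back to $g'^*Q_V$ and push it forward to $Q_V$. The result induces $\gamma$, and it is zero or dominates $\widehat V$. Hence it is $\widehat\gamma_V$. Intersection with the zero section commutes with both operations, so $0^!\gamma=g_*0^!_Q\gamma'$.

Finally, a relation descends in the same way to collections $\widehat\rho_V$ on the bundles $Q_V$. Its divisor is induced by the cycles $\dv\widehat\rho_V$, whose classes vanish. All these constructions are equivariant.
\end{proof}

It follows that $0^!$ commutes with proper push-forward, and that $0^!\gamma=0^!_F\gamma_F$ if $F$ is a global presentation. The cones $[C_Z]$ of the charts are invariant under translation by the image of $df$ [B-F, Lemma 3.2]. By Lemma \ref{charts} they form a cycle $\gamma_Z$ in $\Ob$, and
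\[
[Z]^\vir=0^!\gamma_Z ,
\]
see [C-L]. In case (C) we take this as the definition.

In a chart, $F|_N$ is a presentation of the equivariant sheaf
\[
\G_0=(q^*\Omega_Z\otimes\bt)\oplus q^*\Ob .
\]

\begin{proposition}\label{glue}
The local cycles $\Lambda_0$, $\Lambda_1$ define cycles in $\G_0$, and $0^!\Lambda_0=0^!\Lambda_1$ in $H^\T_*(N)$.
\end{proposition}

\begin{proof}
By \eqref{rel} and Lemma \ref{gysin}, it suffices to show that $\Lambda_0$, $\Lambda_1$ and $\rho$ glue. They are constructed from the germ of $(\Gamma,a,b)$ along $a=b=0$, in a way which commutes with local biholomorphisms and with products by a manifold. Equalities between them can be checked in the classical topology. There are three things to verify.

\emph{Translation invariance.} Take local coordinates on $X$ and constant vectors $\dot x$, $\dot\eta$. The map $(x,\eta)\mapsto(x+ab\dot x,\ \eta+b\dot\eta)$ lifts, near $b=0$, to an automorphism of $\Gamma$ which fixes $a$ and $b$. By Taylor's formula it is holomorphic and has the form
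\[
p\mapsto p+\dot\eta\,df+O(a),\qquad v\mapsto v+df(\dot x)+O(ab).
\]
On $a=b=0$ it is the translation by $(\dot\eta\,df,\,df(\dot x))$. These sections generate the kernel of $F|_N\to\G_0$.

\emph{Stabilization.} This replaces $\Gamma$ by $\Gamma\times\C^2$, with new coordinates $(p_0,v_0)$ and with $\eta_0=bp_0$, $x_0=abv_0$. On $a=b=0$ our objects are therefore pulled back by the surjection of presentations $F\oplus\C^2\to F$.

\emph{Change of equations.} If $f'=Af$, the formulas
\[
\eta'=\eta A^{-1},\qquad v'=Av,\qquad p'=p+a\,\eta A^{-1}(dA)\,v
\]
define an isomorphism $\Gamma\to\Gamma'$ which fixes $a$ and $b$. On $a=b=0$ it reduces to $(p,v)\mapsto(p,Av)$, an isomorphism of presentations of $\G_0$.

By Lemma \ref{charts} the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{main}}

We compute the two classes of Proposition \ref{glue}.

\begin{lemma}\label{L0}
$\displaystyle 0^!\Lambda_0=\sum_{i\ge0}(-t)^i\{c^\T_*(\nu)\}_i$.
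\end{lemma}

\begin{proof}
On $N\times\C$, with coordinate $a$ on the second factor, let
\[
\G=\operatorname{coker}\bigl(q^*\Omega_Z\to q^*\Omega_Z\oplus\Omega_N\bigr)\otimes\bt,\qquad\omega\mapsto(a\omega,-q^*\omega).
\]
Since $\Omega_{N/Z}\otimes\bt=q^*\Ob$, the restriction of $\G$ to $a=0$ is $\G_0$. Over $a\ne0$ the map $(\omega,\beta)\mapsto q^*\omega+a\beta$ identifies $\G$ with $\Omega_N\otimes\bt$. In a chart, $(p,v)\mapsto(p,v\,d\eta)$ is a presentation $F\to\G$. It is the one used above when $a=0$, and it is $(p,v)\mapsto p+av\,d\eta$ when $a\ne0$.

Let $W$ be as in Proposition \ref{cc}. Over $W_{\rm reg}\times\C^*$, the sheaf $\G$ has the locally free quotient $\Omega_W\otimes\bt$. Let $\widehat W$ be the closure of the corresponding section of the Grassmannian of quotients of $\G$, and let $Q$ be the universal quotient. Denote by $\widehat W_0$, $\widehat W_1$ the fibres over $a=0,1$. Then $\widehat W_1$ is the Nash blow-up $\widetilde W$, and on it $Q=(T_W)^\vee\otimes\bt$.

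In a chart, the bundle $\ker(F\to Q)$ over $\widehat W$ maps properly and birationally onto the closure of
\[
\{a\ne0,\ p+av\,d\eta\in T_W^\vee(X\times\C^r)\}.
\]
By \eqref{Db} and Proposition \ref{cc}(i), the sum of these closures with multiplicities $n_W$ is $D_b$. Taking divisors of $a$, we see that $\Lambda_0$ is the sum, with multiplicities $n_W$, of the cycles induced by the zero sections of $Q$ over $[\widehat W_0]$. Hence $0^!\Lambda_0$ is the push-forward to $N$ of $\sum n_W\,e^\T(Q)\cap[\widehat W_0]$.

As $\widehat W$ is proper over $N\times\C$, we may replace $\widehat W_0$ by $\widehat W_1$ without changing this push-forward. It remains to observe that, for $w=\dim W$,
\[
e^\T\bigl((T_W)^\vee\otimes\bt\bigr)=(-1)^w\sum_{i=0}^w(-t)^i\,c^\T_{w-i}(T_W).\qedhere
\]
\end{proof}

\begin{lemma}\label{L1}
After inverting $t$, we have $\displaystyle 0^!\Lambda_1=\iota_*\sum_{i\ge0}t^{d-i}c_i(\E)\cap[Z]^\vir$.
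\end{lemma}

\begin{proof}
Let $g:B\to Z$ be proper and representable, and let $\gamma$ be a cycle in $g^*\Ob$. Represent $g^*\E^\vee$ locally by a map of bundles $\delta:E_0\to E_1$. In the total space of $(E_1^\vee\otimes\bt)\oplus(E_0^\vee\otimes\bt)\oplus E_1$ consider the family of invariant cycles
\begin{equation}\label{graph}
\{(\eta,p,v)\mid v\in\gamma_{E_1},\ p=\eta\delta/b\},\qquad b\ne0 .
\end{equation}
Let $\lambda(\gamma)$ be its limit as $b\to0$, that is, the divisor of $b$ on the closure of the family. It lies over $N_B=\{\eta\delta=0\}=N\times_ZB$.

The limit is invariant under translation of $v$ by the image of $\delta$. The substitution $\eta\mapsto\eta+b\dot\eta$ shows that it is also invariant under translation of $p$ by the image of $\delta^\vee$. Two local resolutions become isomorphic after adding copies of $\operatorname{id}:\OO\to\OO$, and each copy multiplies the limit by $\C^2$. Thus $\lambda(\gamma)$ is a cycle in the pull-back of $\G_0$ to $N_B$. The operation $\lambda$ commutes with proper push-forward, because taking the divisor of $b$ does. By \eqref{Da} we have $\Lambda_1=\lambda(\gamma_Z)$. So it suffices to prove
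\begin{equation}\label{lam}
0^!\lambda(\gamma)=\iota_*\sum_{i\ge0}t^{d-i}c_i(g^*\E)\cap0^!\gamma .
\end{equation}

In cases (A) and (B), Lemma \ref{gysin} and Chow's lemma reduce us to a quasi-projective scheme $B$. There $E_0\to E_1$ exists globally. By Lemma \ref{cone}(i), applied to $N_B$, we can write $0^!\lambda(\gamma)=\iota_*\kappa$. The intersection of $\lambda(\gamma)$ with the section $\eta=p=v=0$ is then $e^\T(E_1^\vee\otimes\bt)\cap\kappa$. It equals the intersection of the member $b=1$ of \eqref{graph} with the same section. That member is the fibre product of $\gamma_{E_1}$ with the graph of $\delta^\vee$, a subbundle with quotient $E_0^\vee\otimes\bt$. Hence
\[
e^\T(E_1^\vee\otimes\bt)\cap\kappa=e^\T(E_0^\vee\otimes\bt)\cap0^!\gamma,
\]
which is \eqref{lam}.

In case (C) we take $B=Z$ and use continuous bundles. The sheaf $\mathcal C$ of continuous complex functions on the compact space $Z$ is soft. Therefore $\E^\vee\otimes^{\mathbf L}\mathcal C$ is represented by a global map $E_0\to E_1$ of topological vector bundles [SGA6, II, 2.3.2], and this defines $c(\E^\vee)$. The stalks of $\mathcal C$ are local rings, so this complex is locally isomorphic to a holomorphic resolution.

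Write a cycle in $\Ob$, respectively $\G_0$, as a sum of cycles induced by triples. Using the continuous surjections from the pull-backs of $E_1$, respectively $E_0^\vee\oplus E_1$, onto the bundles $Q$, we obtain a Borel--Moore cycle on the topological bundle. It agrees with the given analytic cycle in every local holomorphic model, and its cap product with the Thom class is $0^!$. The closure of the family \eqref{graph} is then also a Borel--Moore cycle, analytic in every local model. Its fibres over $b=0$ and $b=1$ are equivariantly homologous, and the preceding computation applies.
\end{proof}

We can now prove Theorem \ref{main}. By Proposition \ref{glue}, the classes in Lemmas \ref{L0} and \ref{L1} are equal. Substituting $\nu=(-1)^d\one_Z-\widetilde\mu$ and using Lemma \ref{cone}, we get in $H_*(Z)[t,t^{-1}]$
\[
\sum_it^{d-i}c_i(\E)\cap[Z]^\vir=(-1)^d\sum_i(-t)^i\{c_*(Z)\}_i-\sum_i(-t)^{i+1}\pi_*\Bigl(\frac{\{c_*(\mu)\}_i}{t-h}\Bigr).
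\]
For $t=-1$ this reads
\[
(-1)^dc(\E^\vee)\cap[Z]^\vir=(-1)^dc_*(Z)+\pi_*\bigl(c(L)^{-1}\cap c_*(\mu)\bigr).
\]
Since $\mu=\sum\alpha(S)\one_{\overline S}$, this is \eqref{maineq}. \qed

\section{Another approach via resolution}

In this section $X$, $E$, $f$ and $Z$ are as in Theorem \ref{fulton}. Then $\Sigma$ lies in the bundle of lines $\PP(E^\vee|_Z)$, and we keep the letters $\pi$ and $h$ for the projection and hyperplane class of this bundle. For a constructible function $\varphi$ on $X$, define a function on $\PP(E^\vee|_Z)$ by
\begin{equation}\label{Phi}
(\Phi\varphi)(z,[\eta])=\int\varphi\,d\chi-\varphi(z),
\end{equation}
where the integral with respect to the Euler characteristic is taken over the Milnor fibre of $\tilde f$ at $(z,\eta)$. This is the vanishing cycle transformation. It preserves constructibility and commutes with proper push-forward, see [V] and [Sch, \S1]. We have $\Phi\one_X=(-1)^d\mu$.

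Let $u$ be a variable, and put
\[
R(\varphi)=c_*(\varphi|_Z)+\pi_*\bigl((1+u+h)^{-1}\cap c_*(\Phi\varphi)\bigr)\in H_*(Z)[[u]].
\]
For a bundle $G$ with Chern roots $e_i$, put $e_u(G)=\prod(u+e_i)$ and $c_u(G)=\prod(1+u+e_i)$.

\begin{proposition}\label{res}
Let $g:Y\to X$ be proper, with $Y$ nonsingular and connected.

\textup{(i)} If $g^*f=0$, then
\[
R(g_*\one_Y)=g_*\Bigl(\frac{e_u(g^*E)}{c_u(g^*E)}\,c(TY)\cap[Y]\Bigr).
\]

\textup{(ii)} If $g^{-1}(Z)$ is a divisor $D=\sum m_iD_i$ with simple normal crossings support, then $\OO(D)$ is a subbundle of $g^*E$, and
\[
R(g_*\one_{Y\smallsetminus D})=g_*\Bigl(\frac{e_u(g^*E/\OO(D))}{c_u(g^*E)}\,c\bigl(TY(-\log D)\bigr)\cap[D]\Bigr).
\]
\end{proposition}

\begin{proof}
Since $R$ commutes with proper push-forward, we may assume $Y=X$. For $\operatorname{pr}:\PP(G^\vee)\to B$ and a constructible function $\psi$ on $B$ we have
\begin{equation}\label{proj}
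\operatorname{pr}_*\bigl((1+u+h)^{-1}\cap c_*(\operatorname{pr}^*\psi)\bigr)=\Bigl(1-\frac{e_u(G)}{c_u(G)}\Bigr)\cap c_*(\psi).
\end{equation}
Indeed, by \eqref{funct} the factor multiplying $c_*(\psi)$ is the sum of the residues at the points $h=e_i$ of
\[
\frac{\prod(1+h-e_i)}{(1+u+h)\prod(h-e_i)}\,dh .
\]
The sum of all its finite residues is $1$, and the residue at $h=-1-u$ is $e_u(G)/c_u(G)$.

In case (i) we have $\Phi\one_Y=-1$, and \eqref{proj} gives the assertion.

In case (ii) there are local frames of $E$ in which $f=(f_1,0,\dots,0)$, where $f_1$ is a monomial defining $D$. Thus $\tilde f=\eta_1f_1$. The Milnor fibre of a monomial involving at least two variables has Euler characteristic zero. Let $\psi=\sum m_i\one_{D_i^\circ}$, where $D_i^\circ$ is the part of $D_i$ lying on no other component, and let $E'=E/\OO(D)$. Then $\Phi\one_{Y\smallsetminus D}$ vanishes on $\PP(E'^\vee)=\{\eta_1=0\}$ and equals $\pi^*\psi$ elsewhere. Applying \eqref{proj} to $E$ and $E'$, we get
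\[
R(\one_{Y\smallsetminus D})=\Bigl(\frac{e_u(E')}{c_u(E')}-\frac{e_u(E)}{c_u(E)}\Bigr)\cap c_*(\psi)=\frac{e_u(E')}{c_u(E)}\cap c_*(\psi).
\]
Finally, $c_*(\one_{D_i^\circ})=c(TY(-\log D))\cap[D_i]$.
\end{proof}

By resolution of singularities, the functions appearing in Proposition \ref{res} generate all constructible functions on $X$. For $u=0$ the proposition and the excess intersection formula give $R(\varphi)=c(E)^{-1}\cap f^!c_*(\varphi)$, where $f^!$ is the localized top Chern class operator. Taking $\varphi=\one_X$ gives a second proof of Theorem \ref{main} for zero schemes.

\begin{proof}[Proof of Theorem \textup{\ref{fulton}}]
Assign to $u$ the dimension $-1$. In Proposition \ref{res}, with $m=\dim Y$, all terms have dimension at most $m-r$. The class $c(g^*E)\cap s(g^{-1}Z,Y)$ equals $c(g^*E)\cap[Y]$ in case (i), and $c(g^*E/\OO(D))\cap[D]$ in case (ii). So it has no components of dimension less than $m-r$, and in both cases the part of $R$ of dimension $m-r$ is
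\[
\sum_{j\ge0}u^j\,g_*\{c(g^*E)\cap s(g^{-1}Z,Y)\}_{m-r+j}.
\]
Now $\one_X$ is the sum of one function as in Proposition \ref{res}, with $g$ a modification of $X$, and an integral combination of others with $m<n$. By the birational invariance of Segre classes, $c(E)\cap s(Z,X)$ has no components of dimension less than $d$, and the part of $R(\one_X)$ of dimension $d$ is $\sum_ju^j\{c(E)\cap s(Z,X)\}_{d+j}$.

On the other hand, for $j\ge1$ the coefficient of $u^j$ in $R(\one_X)$ is $(-1)^{d+j}\M_j$ by definition. Since $\{c(E)\cap s(Z,X)\}_d=[Z]^\vir$, we obtain
\[
c(E)\cap s(Z,X)=[Z]^\vir+\sum_{j\ge1}(-1)^{d+j}\{\M_j\}_{d+j}.
\]
Cap this with $c(TX|_Z-E|_Z)$ and apply Theorem \ref{main}.
\end{proof}

\begin{example}
Let $X=\C^2$ and $f=(x^2,xy,y^2)$, so that $d=-1$. The support of $\Sigma$ is the plane of binary quadratic forms. Transversally, $\tilde f$ has a node at a nondegenerate form, and a Whitney umbrella along the conic $K$ of degenerate forms. Hence $\mu=\one_{\PP^2}-2\cdot\one_K$, which gives $\M_0=1$ and $\M_1=4$. Theorem \ref{fulton} yields $c^F(Z)=4[pt]$, in accordance with the multiplicity of the ideal $(x,y)^2$.
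\end{example}

\section{The relative case}

Let $w:Z\to Y$ be a morphism of schemes as in (A), with a perfect obstruction theory $\E\to\mathbb L_{Z/Y}$ of rank $d$. Let $w^!$ be the virtual pull-back [Ma], and define $\Ob$, $\Sigma$, $\pi$ and $L$ as before. Locally $Z$ is the zero scheme of functions $f_1,\dots,f_r$ on a scheme $X$ smooth over $Y$, with $\E=[\OO_Z^r\to\Omega_{X/Y}|_Z]$. For a constructible function $\varphi$ on $Y$, define $\Phi\varphi$ on $\Sigma$ by applying \eqref{Phi} to the pull-back of $\varphi$ to $X$.

\begin{theorem}\label{relative}
The function $\Phi\varphi$ is independent of the local choices, and
\[
c(\E^\vee)\cap w^!c_*(\varphi)-c_*(\varphi\circ w)=\pi_*\bigl(c(L)^{-1}\cap c_*(\Phi\varphi)\bigr).
\]
\end{theorem}

\begin{proof}
Suppose first that $Y$ is nonsingular and connected, and $\varphi=\one_Y$. Then $Z$ has an absolute obstruction theory $\E'$, an extension of $\E$ by $w^*\Omega_Y$, whose virtual class is $w^![Y]$ (see [K-K-P]). Its obstruction sheaf is $\Ob'=\operatorname{coker}(w^*TY\to\Ob)$, which is locally the cokernel of the full differential $df$. Thus $\Sigma'=\Proj\Sym\Ob'$ is a closed subscheme of $\Sigma$, and $\Spec\Sym\Ob'$ is locally the critical scheme of $\tilde f$. As in Section 2, $\Phi\one_Y$ is $(-1)^{d+\dim Y}$ times the Behrend function of $\Sigma'$. So it is independent of the choices, and the formula is Theorem \ref{main} for $\E'$.

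In general, $\varphi$ is an integral combination of functions $g_*\one_{Y'}$, where $Y'$ is nonsingular and $g:Y'\to Y$ is projective. The obstruction theory and the local equations pull back to $Z\times_YY'\to Y'$. The operations $\Phi$, $c_*$, $w^!$ and $\varphi\mapsto\varphi\circ w$ commute with the resulting push-forwards; for $w^!$ see [Ma, Theorem 4.1]. Both assertions follow.
\end{proof}

Sch\"urmann [Sch] computed the left-hand side for local complete intersection morphisms which factor globally into a regular embedding and a smooth morphism. Theorem \ref{relative} needs no factorization.

It also gives an equivariant form of Theorem \ref{main} in case (A), an extension suggested for zero schemes in [A3]. Let a torus or a general linear group $G$ act on $Z$ and on its obstruction theory, and let $U/G$ be a nonsingular approximation of $BG$. Apply Theorem \ref{relative} to $(Z\times U)/G\to U/G$ and $\varphi=1$, and divide by $c(T(U/G))$. The result is the equality $\M(Z)=\pi_*(c(L)^{-1}\cap c_*(\mu))$ in the $G$-equivariant Chow group of $Z$.

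\section{The strata of $Z$ do not suffice}

Let $Z$ be a complete intersection of hypersurfaces with line bundles $L_1,\dots,L_r$. One might hope for a formula
\begin{equation}\label{hope}
\M(Z)=\sum_SP_S\bigl(c_1(L_1),\dots,c_1(L_r)\bigr)\cap c_*(\overline S),
\end{equation}
where $S$ runs over a given Whitney stratification of $Z$ and the $P_S$ are polynomials. Ohmoto and Yokura [O-Y] found such a formula for products of hypersurfaces, and the description they expected was confirmed under a transversality assumption in [C-M-S]. It fails without that assumption.

\begin{proposition}
Let $Z\subset\PP^8$ be defined by
\[
f_1=\sum_{i=1}^4x_{i-1}y_i=0,\qquad f_2=\sum_{i=1}^4x_iy_i=0 .
\]
Then $Z$ is normal, its singular locus is a rational normal quartic curve $S$, and $\{Z\smallsetminus S,\ S\}$ is a Whitney stratification. For this stratification, \eqref{hope} has no solution with integer coefficients. Moreover, $Z$ is a complete intersection in another projective manifold for which \eqref{hope} has no solution with rational coefficients.
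\end{proposition}

\begin{proof}
Every quadratic form $\eta_1f_1+\eta_2f_2$ with $\eta\ne0$ has rank $8$. Its kernel is spanned by the vector $y=0$, $x_i=(-\eta_1)^i\eta_2^{4-i}$. Hence $\Sigma\subset\PP^8\times\PP^1$ is a reduced projective line, and $\pi$ maps it isomorphically onto a rational normal quartic $S$. So $Z$ has hypersurface singularities, with nonsingular singular subscheme $S$. By the Morse lemma with parameters, along $S$ it is locally the product of a line and an ordinary double point. This proves the first assertions.

We have $\mu=-1$ on $\Sigma$, and $L$ is the restriction of $\OO(2,1)$, of degree $9$. By Theorem \ref{main},
\[
\M(Z)=-c(L)^{-1}\cap\bigl([S]+2[pt]\bigr)=-[S]+7[pt].
\]
(As a check, $\chi(Z)=9$, while a nonsingular intersection of two quadrics in $\PP^8$ has Euler characteristic $16$.)

Suppose that $\M(Z)=P_0(H)\cap c_*(Z)+P_1(H)\cap c_*(S)$, where $H$ is the hyperplane class and $P_0,P_1$ have integer coefficients. Since $\M(Z)$ vanishes in dimensions at least $2$, the polynomial $P_0$ is divisible by $H^5$. Now $\deg Z=4$ and $\{c_*(Z)\}_5=5H\cap[Z]$, so the zero-dimensional part of the first summand has even degree. That of the second summand has degree $2P_1(0)+4P_1'(0)$. Their sum cannot be $7$.

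Next, let $\PP^{44}$ be the space of quadrics in $\PP^8$, and let $X'\subset\PP^8\times\PP^{44}\times\PP^{44}$ be the universal intersection of two quadrics. It is nonsingular, and $Z$ is a fibre of the expected dimension of $X'\to\PP^{44}\times\PP^{44}$. So $Z$ is cut out in $X'$ by $88$ hypersurfaces whose line bundles are trivial on $Z$. The Milnor class does not depend on the embedding, and \eqref{hope} would now give $\M(Z)=\beta_0c_*(Z)+\beta_1c_*(S)$ with rational constants $\beta_0,\beta_1$. This forces $\beta_0=0$, $\beta_1=-1$ and $7=-2$, a contradiction.
\end{proof}

\end{document}
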